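\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Bs}{\mathrm{Bs}}
\newcommand{\Fl}{\mathrm{Fl}}

\newtheorem{thm}{Theorem}[section]
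\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}

\title[Exact Picard numbers of moduli of one-dimensional sheaves]{Exact Picard numbers of moduli spaces of one-dimensional sheaves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Si and Zhang proved that the moduli space of one-dimensional stable sheaves supported in a sufficiently positive linear system on a surface $S$ has Picard number at least $\rho(S)+1$. They asked whether this bound is eventually attained when $S$ is regular. We show that under their hypotheses the Picard number is exactly $\rho(S)+1+\rho(\Alb S)$. More generally, for every surface, polarization and Euler characteristic, we compute it for all ample base-point-free linear systems, and for all $2$-connected linear systems of positive genus and dimension at least two. The moduli space is not assumed to be irreducible or normal.
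\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(S,H)$ be a polarized smooth complex projective surface. Write $q=h^1(\cO_S)$, and $\rho(X)=\dim\Num_\bQ(X)$ for the Picard number of a projective scheme $X$. By Fogarty \cite{Fog73}, the Hilbert scheme of $n\geq2$ points on $S$ has Picard number $\rho(S)+1+\rho(\Alb S)$. Moduli spaces of sheaves of higher rank are expected to resemble Hilbert schemes when $c_2$ is large; see \cite{CW22}.

This paper concerns rank zero. For a nonzero effective divisor $\beta$ and $\chi\in\mathbb Z$, let $M_{\beta,\chi}$ be the moduli space of $H$-polystable one-dimensional sheaves with determinant $\cO_S(\beta)$ and Euler characteristic $\chi$. Si and Zhang \cite{SZ25} say that $\beta$ satisfies $(\mathrm P)$ if the following hold:
\begin{itemize}
\item $\beta$ is base-point-free, and its general member is smooth, connected and of positive genus;
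\item $\Num_\bQ(S)$ has a basis of smooth connected curves $L_i$, each meeting some smooth connected $L_i'\in|\beta-L_i|$ transversally in at least $|\chi|+1$ points.
\end{itemize}
Their main theorem states that if $(\mathrm P)$ holds and $\gcd(\beta\cdot H,\chi)=1$, then
\begin{equation}\label{eq:SZ}
\rho(M_{\beta,\chi})\geq\rho(S)+1.
\end{equation}

\begin{question}[\cite{SZ25}]\label{q:SZ}
If $q=0$, is \eqref{eq:SZ} an equality for sufficiently positive $\beta$?
\end{question}

They prove equality in special cases, assuming among other things that $M_{\beta,\chi}$ is normal and irreducible. They also show that irreducibility can fail for arbitrarily positive $\beta$. Other exact results concern particular surfaces: the plane \cite{LP93}, K3 and abelian surfaces \cite{Yos01}, and del Pezzo surfaces \cite{PSSZ24}. Under further hypotheses, the second Betti number of the main component was found by Sacc\`a \cite{Sac19} for Enriques surfaces and by Piskunov \cite{Pis26} for bielliptic surfaces. Woolf \cite{Woo17} studied the related problem of rational sections of the relative Picard scheme.

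A curve $C\subset S$ is \emph{$k$-connected} if $C_1\cdot C_2\geq k$ whenever $C=C_1+C_2$ with $C_1,C_2$ nonzero and effective. An integral curve $D$ is \emph{contracted} if $\beta\cdot D=0$. We replace $(\mathrm P)$ by either of two conditions that involve neither $\chi$ nor $H$.

\begin{defn}\label{def:cond}
We consider the following conditions on $\beta$.
\begin{enumerate}
\item[(I)] All curves in $|\beta|$ are $2$-connected, $\dim|\beta|\geq2$, and $p_a(\beta)>0$.
\item[(II)] $\beta$ is base-point-free, $p_a(\beta)>q$, and the contracted curves, if any, are pairwise disjoint with self-intersection at most $-2$.
\end{enumerate}
\end{defn}

Condition (I) allows base points and fixed components. Let $\kappa$ be the dimension of the subspace of $\Num_\bQ(S)$ spanned by the first Chern classes of all stable summands of sheaves in $M_{\beta,\chi}$. In particular, $\kappa=1$ in the coprime case.

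\begin{thm}[Theorem \ref{thm:num}]\label{thm:main}
Let $(S,H)$ be any polarized surface and $\chi$ any integer. If $\beta$ satisfies {\rm(I)} or {\rm(II)}, then
\begin{equation}\label{eq:main}
\rho(M_{\beta,\chi})=\rho(S)+2-\kappa+\rho(\Alb S).
\end{equation}
\end{thm}

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}
\item If $\beta$ satisfies $(\mathrm P)$ and $\gcd(\beta\cdot H,\chi)=1$, then
$$\rho(M_{\beta,\chi})=\rho(S)+1+\rho(\Alb S).$$
Thus \eqref{eq:SZ} is an equality if and only if $q=0$.
\item Let $\beta$ be ample and base-point-free, and let $H,\chi$ be arbitrary. Then \eqref{eq:main} holds, unless $\beta$ is a line or a conic in $\bP^2$, or $S$ is a $\bP^1$-bundle on whose fibers $\beta$ has degree one. In these exceptional cases $\rho(M_{\beta,\chi})=1+\rho(\Alb S)$.
\end{enumerate}
\end{cor}

Part (1) answers Question \ref{q:SZ} with no positivity beyond $(\mathrm P)$. None of the three requirements in (I) can be relaxed (Example \ref{ex:sharp}). We do not treat all non-ample base-point-free classes; see Question \ref{q:open}.

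Theorem \ref{thm:main} follows from a statement about the stack $\fM^{ss}$ of semistable sheaves.

\begin{thm}\label{thm:H2}
If $\beta$ satisfies {\rm(I)} or {\rm(II)}, the tautological map of \S\ref{ss:taut},
$$\Phi:H^{\rm ev}(S,\bQ)\oplus\Lambda^2H^1(S,\bQ)\longrightarrow H^2(\fM^{ss},\bQ),$$
is an isomorphism.
\end{thm}

As in \cite{CGKT20} and \cite[\S4]{SZ25}, we pass from sheaves to relative Hilbert schemes through stable pairs. The use of the relative Hilbert--Chow morphism was proposed in \cite[\S4.3]{SZ25}. The difficulty is that the loci modified along the way can be whole irreducible components. We control them by their \emph{virtual} codimension, applying Braden's theorem \cite{Bra03} within the stratification method of Atiyah--Bott \cite{AB83}. For Morse theory on singular spaces of pairs, and for hyperbolic localization along Harder--Narasimhan strata, compare \cite{WW10} and \cite{Des25}.

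Section \ref{sec:pre} contains preliminaries. Section \ref{sec:hilb} computes the second cohomology of relative Hilbert schemes. Theorem \ref{thm:H2} is proved in Section \ref{sec:wc}, and Theorem \ref{thm:main} in Section \ref{sec:pic}. The exceptional cases are in Section \ref{sec:ex}.

\subsection*{Conventions}
We work over $\bC$, and singular cohomology has rational coefficients. The cohomology of a quotient stack is equivariant cohomology. Curves on $S$ are nonzero effective divisors, and their singular points are the points of multiplicity at least two. One-dimensional sheaves are pure, and their supports are Fitting supports. We put $g=p_a(\beta)$. For a closed subset $B\subset|\beta|$, a subscript $B$ denotes restriction to $B$.

\section{Preliminaries}\label{sec:pre}

\subsection{Tautological classes}\label{ss:taut}
Let $\fM\supset\fM^{ss}$ be the stack of all one-dimensional sheaves with support in $|\beta|$ and Euler characteristic $\chi$. Let $\cF$ be the universal sheaf and $p$ the projection along $S$. For $v\in H^{\rm ev}(S)$, let $\lambda(v)$ be the component in $H^2$ of $p_*(\ch(\cF)\,v\,\td(S))$. For $u\in H^1(S)$, put $\nu(u)=p_*(\ch_2(\cF)\,u)\in H^1$. Define
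$$\Phi\Big(v,\sum u_i\wedge u_i'\Big)=\lambda(v)+\sum\nu(u_i)\nu(u_i').$$
We use the same symbols on any stack mapping to $\fM$. For $\mathfrak a\in K^0(S)$, Grothendieck--Riemann--Roch gives $\lambda(\ch\mathfrak a)=c_1(\det p_!(\cF\otimes\mathfrak a))$.

Scaling a direct summand $F'$ of a sheaf $F$ defines a map $B\Gm\to\fM$. The pullback of a degree two class $\alpha$ is a rational number, the \emph{weight of $\alpha$ along $F'$}. For $F'=F$ it is a locally constant function $\wt(\alpha)$. The weight of $\Phi(v,\omega)$ along $F'$ is
\begin{equation}\label{eq:wt}
\langle v,F'\rangle:=\int_Sv\,\ch(F')\td(S).
\end{equation}

\subsection{A topological lemma}
Call a proper morphism \emph{$1$-acyclic} if its fibers are nonempty and connected with $H^1=0$. The next lemma applies to schemes and to representable morphisms of quotient stacks.

\begin{lem}\label{lem:leray}
Let $f:X\to Y$ be $1$-acyclic.
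\begin{enumerate}
\item The map $f^*$ is bijective on $H^0$ and $H^1$. It identifies $H^2(Y)$ with the space of classes in $H^2(X)$ that vanish on every fiber. In particular, compositions of $1$-acyclic maps are $1$-acyclic.
\item Suppose that the fibers are projective spaces, on which some $\eta\in H^2(X)$ restricts to the hyperplane class. Let $J\subset Y$ be the \emph{jumping locus}, where the fiber has positive dimension. Then the degree of any $\alpha\in H^2(X)$ on lines in the fibers is a locally constant function on $J$. If $J$ is nonempty and connected, then $H^2(X)=H^2(Y)\oplus\bQ\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
By proper base change $f_*\bQ=\bQ$ and $R^1f_*\bQ=0$. In (2), $\eta$ gives an isomorphism $\bQ_J\cong R^2f_*\bQ$. Now use the Leray spectral sequence.
\end{proof}

\subsection{Decompositions of curves}

\begin{lem}\label{lem:P}
If $\beta$ satisfies $(\mathrm P)$ and $\gcd(\beta\cdot H,\chi)=1$, then $\beta$ satisfies {\rm(II)}.
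\end{lem}
\begin{proof}
Since $\beta\cdot H\geq2$, we have $\chi\neq0$, so $L_i\cdot L_i'\geq2$. Also $\beta^2>0$, for otherwise nefness would give $\beta\cdot L_i=0$ for all $i$.

Let $D$ be contracted, and choose $i$ with $D\cdot L_i=-D\cdot L_i'\neq0$. Then $D$ is one of $L_i,L_i'$, and the other one, $D'$, is not contracted. Hence $D^2=-D\cdot D'\leq-2$. Any other contracted curve has intersection number zero with $D+D'$, so it misses $D$.

Finally, $H^1(\cO_S(-\beta))=0$, so $\Pic^0(S)\to\Pic^0(L_1+L_1')$ has finite kernel. The target has dimension $g$ and is not proper. Thus $q<g$.
\end{proof}

When $\beta^2=4$, we call an effective divisor numerically equivalent to $\beta/2$ a \emph{half}. The following is a variant of a result of Van de Ven \cite{VdV79}.

\begin{lem}\label{lem:half}
Assume {\rm(II)}.
\begin{enumerate}
\item We have $\beta^2>0$ and $\dim|\beta|\geq2$, and all curves in $|\beta|$ are $1$-connected. If $A_1+A_2\in|\beta|$ with $A_i$ effective and $A_1\cdot A_2=1$, then $\beta^2=4$ and the $A_i$ are halves.
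\item A half $A$ is reduced, with $p_a(A)=g/2\geq1$. Its components are one curve $A_0$ with $\beta\cdot A_0=2$ and some contracted curves $D_j$ with $A_0\cdot D_j=-D_j^2=2$. Distinct halves have no common component.
\end{enumerate}
\end{lem}
\begin{proof}
A nonzero combination of contracted curves has square at most $-2$. Hence $\beta^2>0$, and so $\dim|\beta|\geq2$. If $A_0$ is integral and not contracted, and $D$ is contracted, then some member of $|\beta|$ contains $D$ but not $A_0$. Therefore
\begin{equation}\label{eq:AD}
A_0\cdot D\leq\beta\cdot A_0.
\end{equation}

(1) Consider a decomposition with $m=A_1\cdot A_2\leq1$, and put $a_i=\beta\cdot A_i$, where $a_1\leq a_2$. As $A_1^2=a_1-m$, we have $a_1>0$. The Hodge index theorem gives $a_1a_2\leq m(a_1+a_2)$. So $m=1$, and either $a_1=1$ or $a_1=a_2=2$. In the second case equality holds, so $A_1$ is a half.

Suppose $a_1=1$, and write $A_1=A_0+\sum m_jD_j$ with $D_j$ contracted. The curve $A_0$ maps isomorphically onto a line, and \eqref{eq:AD} gives $A_0^2\geq A_1^2=0$. If $A_0^2=0$, then $A_0$ is a fiber of a ruling of which a general member of $|\beta|$ is a section, so $g=q$. If $A_0^2>0$, then $\beta^2=1$ by the index theorem, so $g=0$. Both contradict (II).

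(2) All $\beta$-degrees are even, so $A=A_0+\sum m_jD_j$ with $\beta\cdot A_0=2$. Since $0=A\cdot D_j=A_0\cdot D_j+m_jD_j^2$, \eqref{eq:AD} forces $m_j=1$ and $A_0\cdot D_j=-D_j^2=2$. The genus follows by adjunction. Let $A'$ be another half. If it contains $A_0$, then $A-A'$ is a numerically trivial combination of contracted curves, so $A=A'$. If it does not, then $A_0\cdot A'=1$ shows that it contains no $D_j$.
\end{proof}

\section{Relative Hilbert schemes of points}\label{sec:hilb}

Let $\cC\to|\beta|$ be the universal curve. We write $\cC^d$, $\cC^{(d)}$ and $\cC^{[d]}$ for its relative power, symmetric power and Hilbert scheme. We use Brian\c con's theorem \cite{Bri77}: the length $j$ subschemes of $S$ supported at a given point form an irreducible variety of dimension $j-1$, in which the curvilinear ones are open and dense.

\subsection{Non-principal ideals}
For a singular point $x$ of a curve $C$ and $k\geq1$, let $J_k(C,x)\subset C^{[k]}$ be the closed set of subschemes whose ideal in $\cO_{C,x}$ is not principal. It contains every $Z$ whose part $Z_x$ at $x$ has length one. A node $x$ is \emph{separating} if $C\setminus x$ is disconnected.

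\begin{lem}\label{lem:J}
Let $C$ be connected. Every connected component of $J_k(C,x)$ contains a reduced subscheme. If $x$ is not a separating node, then $J_k(C,x)$ is connected.
\end{lem}
\begin{proof}
\emph{Step 1: if $L$ is sufficiently ample with respect to $k$, then $J_k(D,x)$ is connected for every $D\in|L|$ singular at $x$.}

Put $n=\dim|L|$. The pairs $(D,Z)$ with $Z\subset D$ form a projective bundle over $S^{[k]}$, of total dimension $n+k$. Let $\mathcal J$ be the union of the sets $J_k(D,x)$ in it. As sheaves on $S$, the ideals $I_{Z/D}$ form a flat family that is locally presented by a square matrix. The set $\mathcal J$ is where this matrix has corank at least two at $x$. So every component of $\mathcal J$ has dimension at least $n+k-4$.

Stratify $\mathcal J$ by the length $j$ of $Z_x$. If $I_Z\subset\cO_S$ has two generators at $x$, the condition is that the equation of $D$ lies in $\mathfrak m_xI_Z$, which has colength $k+2$. These points form a set of dimension at most
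$$(j-1)+2(k-j)+(n-k-2)=n+k-3-j.$$
If $I_Z$ needs more generators, then $j\geq3$ and $Z_x$ is not curvilinear. These points form a set of dimension at most $(j-2)+2(k-j)+(n-k)\leq n+k-5$.

Hence $\mathcal J$ is the closure of the irreducible stratum $j=1$. For general $D\in|L\otimes\mathfrak m_x^2|$ the curve $D\setminus x$ is smooth and irreducible, so the general fiber of $\mathcal J\to|L\otimes\mathfrak m_x^2|$ is irreducible. By Zariski's connectedness theorem all fibers are connected.

\emph{Step 2.} In a given connected component of $J_k(C,x)$, choose $Z=Z_x\sqcup Z'$ with $Z_x$ of minimal length $j$. Suppose $j\geq2$. Choose a curve $C'\not\ni x$ such that Step 1 applies to $J_j(C+C',x)$. In that space there is a path from $Z_x$ to a subscheme not concentrated at $x$. Stop it at such a subscheme shortly after it first leaves the closed set of subschemes concentrated at $x$. Then all subschemes along the path lie near $x$, away from $C'$ and $Z'$. Adding $Z'$ gives a path in $J_k(C,x)$ that contradicts minimality.

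So $j=1$. The Hilbert--Chow morphism of $C\setminus x$ is proper and surjective with connected fibers (see \S\ref{ss:hc}). We can therefore move $Z'$ to a reduced subscheme.

\emph{Step 3.} The length two subschemes containing $x$ form the blow-up of $S$ at $x$. In it, $J_2(C,x)$ is the union of $C\setminus x$ and the zero set, on the exceptional line, of the quadratic part of the equation of $C$. This zero set is connected unless $x$ is a node. Hence $J_2(C,x)$ is connected unless $x$ is a separating node. In that case it stays connected after removing finitely many smooth points of $C_{\rm red}\setminus x$. So any two general subschemes $x+y_1+\dots+y_{k-1}$ can be joined in $J_k(C,x)$ by moving the $y_i$ one at a time.
\end{proof}

\subsection{The relative Hilbert--Chow morphism}\label{ss:hc}
Let $\Fl$ be the space of flags $Z_1\subset\dots\subset Z_d\subset C$, with $Z_k$ of length $k$ and $C\in B$. Given $Z_k$ and $x\in C$, the subschemes $Z_{k+1}$ with $I_{Z_k}/I_{Z_{k+1}}\cong\bC_x$ form the nonempty projective space $\bP(I_{Z_k/C}\otimes\bC_x)$ (compare \cite{ES98}). So the map $\Fl\to\cC_B^d$ recording the added points is $1$-acyclic.

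Each fiber of this map surjects onto a fiber of the Hilbert--Chow morphism $\cC_B^{[d]}\to\cC_B^{(d)}$. That surjection is also $1$-acyclic, because a flag inside a given $Z_d$ is built by successively choosing lines in socles. Thus the Hilbert--Chow morphism is $1$-acyclic.

Let $\eta_k$ be the first Chern class of the line bundle $I_{Z_k}/I_{Z_{k+1}}$. Let $\zeta\in H^2(\cC^{[d]})$ be that of the vector bundle with fibers $H^0(\cO_Z)$. On $\Fl$ we have $\zeta=\eta_1+\dots+\eta_{d-1}$.

Let $\Sigma\subset\cC$ be the set of pairs $(C,x)$ with $x$ singular on $C$. Given such a pair, fix $d-2$ distinct points of $C\setminus x$ and add a varying length two subscheme supported at $x$. We call the resulting $\bP^1\subset C^{[d]}$ a \emph{punctual line} at $x$. The class $\zeta$ has degree one on it.

\begin{pro}\label{pro:hc}
Suppose that the curves in $B$ are connected, and that $\Sigma_B$ is connected and contains a point that is not a separating node. Then $H^2(\cC_B^{[d]})=H^2(\cC_B^{(d)})\oplus\bQ\zeta$ for all $d\geq2$.
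\end{pro}
\begin{proof}
The union $\mathcal J_k\to\Sigma_B$ of the sets $J_k(C,x)$ is connected. Indeed, a nonempty open and closed subset has closed image by properness. By Lemma \ref{lem:J} it contains a reduced subscheme in each fiber that it meets. Reduced subschemes deform to all nearby fibers, so the image is also open, and hence equals $\Sigma_B$. The claim follows because some fiber is connected.

Put $X_k=\cC_B^{[k]}\times_B\cC_B^{d-k}$. For $1\leq k<d$, let $Y_k$ parametrize tuples $(Z_k\subset Z_{k+1};x_{k+2},\dots,x_d)$ on curves of $B$. It maps to both $X_k$ and $X_{k+1}$. The map $Y_k\to X_k$ is as in Lemma \ref{lem:leray}(2), with connected jumping locus $\mathcal J_k\times_B\cC_B^{d-k-1}$. So $H^2(Y_k)=H^2(X_k)\oplus\bQ\eta_k$.

By descending induction on $k$, the pullback to $\Fl$ of any $\alpha\in H^2(X_d)$ has the form $\alpha_1+\sum c_k\eta_k$ with $\alpha_1\in H^2(\cC_B^d)$. Fix a punctual line, and let $c$ be the degree of $\alpha$ on it. Lift the line to $\Fl$ by placing $x$ in positions $k$ and $k+1$. On this lift $\eta_k$ has degree one, while $\alpha_1$ and the other $\eta_i$ have degree zero. Thus $c_k=c$ for all $k$.

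It follows that $\alpha-c\zeta$ vanishes on the fibers of $\Fl\to\cC_B^d$. By Lemma \ref{lem:leray}(1) it vanishes on the Hilbert--Chow fibers, and therefore comes from $\cC_B^{(d)}$.
\end{proof}

\subsection{The complete linear system}

\begin{lem}\label{lem:sigma}
Assume {\rm(I)} or {\rm(II)}. Then $\Sigma$ is connected and contains a point that is not a separating node. Moreover, the set $T\subset S^2$ of pairs of points lying on at least a pencil of curves of $|\beta|$ is nonempty and connected.
\end{lem}
\begin{proof}
The fibers of $\Sigma\to S$ are linear spaces. If $\dim|\beta|\geq3$, they are nonempty and $T=S^2$, so $\Sigma$ and $T$ are connected.

Suppose $\dim|\beta|=2$. Let $\Bs$ be the base locus, and resolve the associated rational map by $\sigma:\tilde S\to S$, an isomorphism away from $\Bs$. We obtain $\phi:\tilde S\to\bP^2$. Since the members of $|\beta|$ are connected,
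\begin{equation}\label{eq:conn}
\phi^{-1}(\ell)\cup\sigma^{-1}(\Bs)\text{ is connected for every line }\ell.
\end{equation}
The set $T$ is the union of the image of $\tilde S\times_{\bP^2}\tilde S$, which contains the diagonal, and the set $(\Bs\times S)\cup(S\times\Bs)$, which is connected or empty. If $\phi$ is surjective, the fiber product is connected by the Fulton--Hansen theorem \cite{FH79}. Otherwise $\phi(\tilde S)$ is a curve of degree at least two, and by \eqref{eq:conn} every connected component of every fiber of $\phi$ meets $\sigma^{-1}(\Bs)$. In both cases $T$ is connected.

For $\Sigma$, it suffices to show that its image $R\subset S$ is nonempty and connected. This is the degeneracy locus of the first jet map, a map between vector bundles of rank three. We may assume $R\neq S$. Then $\phi$ is surjective, and $\sigma^{-1}(R)$ is a divisor containing $\sigma^{-1}(\Bs)$ and the critical locus of $\phi$. It is nonempty, since otherwise $\phi$ would be an isomorphism and $g=0$.

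Successively contract $(-1)$-curves in the fibers of $\phi$ until none is left. This gives $\sigma_0:\tilde S\to S_0$ and $\phi_0:S_0\to\bP^2$. We have $\sigma^{-1}(R)=\sigma_0^{-1}(R_0)$ for a closed set $R_0$ containing the ramification divisor of $\phi_0$. Put $L=\phi_0^*\cO(1)$. If $S_0\not\cong\bP^2$, then $K_{S_0}+2L$ is nef by the cone theorem. So the ramification divisor, of class $K_{S_0}+3L$, is nef and big, hence connected. It contains every curve of $L$-degree zero and meets every other curve. If $S_0\cong\bP^2$, any two curves meet. In both cases all curves in $R_0$ lie in one connected component.

It remains to exclude an isolated point of $R_0$. Its preimage $\Gamma$ would be a connected component of the divisor $\sigma^{-1}(R)$, and would contain a $(-1)$-curve $E$. By \eqref{eq:conn} for a general line, $\Gamma$ misses $\sigma^{-1}(\Bs)$. So $E$ is a contracted $(-1)$-curve on $S$, lying in a member of $|\beta|$, and $E\cdot(\beta-E)=1$. This contradicts both (I) and (II).

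Finally, let $\dim|\beta|$ be arbitrary. Under (I) there are no separating nodes. Under (II), suppose that all singular points were separating nodes. By the Picard--Lefschetz formula, a general pencil would have trivial monodromy on $H^1(C)$. The invariant cycle theorem would then give $g\leq q$, a contradiction.
\end{proof}

\begin{thm}\label{thm:hilb}
Assume {\rm(I)} or {\rm(II)}, and let $\xi$ be the hyperplane class of $|\beta|$. For $d\geq2$,
$$H^2(\cC^{[d]})=H^2(S^{(d)})\oplus\bQ\xi\oplus\bQ\zeta=H^2(S)\oplus\Lambda^2H^1(S)\oplus\bQ\xi\oplus\bQ\zeta.$$
\end{thm}
\begin{proof}
By Proposition \ref{pro:hc} and Lemma \ref{lem:sigma}, it suffices to show that the map $H^2(S^{(d)}\times|\beta|)\to H^2(\cC^{(d)})$ is bijective. For $d=2$, apply Lemma \ref{lem:leray}(2) to $\cC^2\to S^2$, whose jumping locus is $T$, and take invariants.

Now let $X\to|\beta|$ be any projective morphism with connected fibers, and let $\pi_d:X^{(d)}\to|\beta|$ be its relative symmetric power. The sum $\sum_{i<j}\mathrm{pr}_{ij}^*$ defines a morphism $R\pi_{2*}\bQ\to R\pi_{d*}\bQ$, functorial in $X$. By the K\"unneth formula, both complexes have stalk cohomology
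$$\bQ,\qquad H^1(X_b),\qquad H^2(X_b)\oplus\Lambda^2H^1(X_b)$$
in degrees $0,1,2$. The morphism is a nonzero scalar on each summand. So it induces an isomorphism $H^2(X^{(2)})\cong H^2(X^{(d)})$. Applying this to $\cC\subset S\times|\beta|$ reduces the assertion to $d=2$.
\end{proof}

\section{Wall-crossing in virtual codimension}\label{sec:wc}

\subsection{Removing a Harder--Narasimhan stratum}
A \emph{pair} is a triple $E=(W,F,s)$, where $W$ is $0$ or $\bC$, the sheaf $F$ is one-dimensional or zero, and $s:W\to H^0(F)$ is any linear map. Sheaves are the pairs with $W=0$. For rational $\delta>0$ put
$$\mu_\delta(E)=\frac{\chi(F)+\delta\dim W}{c_1(F)\cdot H}\in\bQ\cup\{+\infty\}.$$
This slope defines semistability and Harder--Narasimhan (HN) filtrations (cf.\ \cite{He98}). Let $E_1,\dots,E_l$ be the HN factors of $E$, in order of decreasing slope. The \emph{type} $\tau$ of $E$ is the sequence of numerical classes $(\beta_i,\chi_i,\epsilon_i)=(c_1(F_i),\chi(F_i),\dim W_i)$. Its \emph{virtual codimension} is
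$$c(\tau)=\sum_{i<j}(\beta_i\cdot\beta_j+\epsilon_i\chi_j).$$

Fix $W$, $\chi$ and a closed set $B\subset|\beta|$. Consider the stack of pairs with support in $B$, with isomorphisms acting as the identity on $W$. Let $\fU$ be an open substack that is a finite union of HN strata. Let $\tau$ be a type whose polygon is maximal in $\fU$, and let $\fU'\subset\fU$ be the complement of its stratum. Let $\fZ$ be the stack of tuples $(E_1,\dots,E_l)$ of semistable pairs, with the classes prescribed by $\tau$, whose supports add up to a member of $B$.

\begin{pro}\label{pro:key}
\leavevmode
\begin{enumerate}
\item $H^i(\fU,\fU')=0$ for $i<2c(\tau)$. So $H^i(\fU)\cong H^i(\fU')$ for $i\leq2c(\tau)-2$.
\item Suppose $W=0$ and $l=2$. Let $\fE$ be the stack of non-split extensions $0\to F_2\to F\to F_1\to0$ with $(F_1,F_2)\in\fZ$. Then $\fE$ maps to $\fU'$, and there is a long exact sequence
$$\cdots\to H^{i-1}(\fE)\to H^i(\fU)\to H^i(\fU')\oplus H^i(\fZ)\to H^i(\fE)\to\cdots.$$
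\end{enumerate}
\end{pro}
\begin{proof}
Let $\cO_S(1)$ be a very ample multiple of $H$. Choose $m$ such that all sheaves occurring in $\fU$ and in its HN factors are $m$-regular. Take vector spaces $V_i$ of dimension $\chi(F_i(m))$, and put
$$V=\bigoplus V_i,\qquad G=\mathrm{GL}(V),\qquad\cH_i=(V_i\otimes\cO_S(-m))\oplus(W_i\otimes\cO_S).$$
Then $\fU=[Q/G]$, where $Q$ parametrizes the quotients $\bigoplus\cH_i\to F$ that induce $V\cong H^0(F(m))$ and define a pair in $\fU$. Let $Q_\tau\subset Q$ be the stratum. Let $P^+$ and $P^-$ be the stabilizers of the flags $(V_{\leq i})$ and $(V_{\geq i})$. Let $G_0=\prod\mathrm{GL}(V_i)$, and let $U$ be the unipotent radical of $P^-$.

Let $\Gm$ act on $\cH_i$ with weight $i$. After a shift of weights it acts through $G$. The direct sums $\bigoplus(\cH_i\to F_i)$ of semistable pairs of the prescribed classes form an open subset $Z$ of the fixed locus in $Q$, and $\fZ=[Z/G_0]$. Let $Y^+$, resp.\ $Y^-$, be the set of all quotients whose graded object for the filtration induced by $\cH_{\leq i}$, resp.\ $\cH_{\geq i}$, lies in $Z$. These are the points that flow to $Z$ in the two directions \cite[Lemma 4.4.3]{HL10}. They lie in $Q$, because supports are additive in exact sequences and the other conditions are open and invariant. We need three facts.

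(a) \emph{$Q_\tau$ is closed and homeomorphic to $G\times^{P^+}Y^+$.} Filtrations with the numerical classes of $\tau$ are parametrized by a relative flag scheme, which is proper over $Q$. By maximality of the polygon, any such filtration is the HN filtration. So the flag scheme maps homeomorphically onto $Q_\tau$. Taking $H^0(F_{\leq i}(m))$ maps it equivariantly to $G/P^+$, with fiber $Y^+$.

(b) \emph{$Y^-\cap Q_\tau=U\cdot Z\cong U\times Z$.} A pair $E$ in $Y^-$ has a semistable quotient $E_1$, and all HN slopes of the kernel are smaller than that of $E_1$. If $E$ has type $\tau$, its first HN term therefore injects into $E_1$. The two have the same class, so $E_1$ splits off. By induction the whole filtration splits, that is, the point lies in $U\cdot Z$. The product structure follows from (a).

(c) \emph{The fibers of $Y^-\to Z$ have $H^i_c=0$ for $i<2(\dim U+c(\tau))$.} Fix a point of $Z$. The kernels $K_i$ of $\cH_i\to F_i$ are locally free, since the $F_i$ are pure. Given the quotient $F_{>i}$ of $\cH_{>i}$, its extensions to a quotient of $\cH_{\geq i}$ with graded piece $\cH_i\to F_i$ form the vector space $\Hom(K_i,F_{>i})$. As $\Ext^2(K_i,F_{>i})=0$, this space has dimension at least
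$$\chi(K_i,F_{>i})=\sum_{j>i}(\dim V_i\dim V_j+\epsilon_i\chi_j+\beta_i\cdot\beta_j).$$
So the fiber is a tower of maps whose fibers are affine spaces of at least these dimensions. The Leray spectral sequence with compact supports gives (c).

Let $e_\pm:Z\to Y^\pm$ and $\iota_\pm:Y^\pm\to Q$ be the inclusions, and $r_\pm:Y^\pm\to Z$ the limit maps. On $\Gm$-equivariant constructible complexes, Braden's theorem \cite[Theorem 1]{Bra03} and the contraction lemma of the same paper give
$$e_+^*\iota_+^!\cong e_-^!\iota_-^*,\qquad Rr_{\pm*}\cong e_\pm^*,\qquad Rr_{\pm!}\cong e_\pm^!.$$
The normality hypothesis there is harmless, since $Q$ embeds equivariantly as a closed subset of an open subset of a projective space.

Let $j:Q\setminus Q_\tau\to Q$ be the inclusion, and define $\cK$ by the triangle $\cK\to\bQ\to Rj_*\bQ$. By (a) and contraction,
\begin{equation}\label{eq:loc}
H^*(\fU,\fU')=H^*_G(Q_\tau,\cK)=H^*_{P^+}(Y^+,\cK|_{Y^+})=H^*_{G_0}(Z,\cK|_Z).
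\end{equation}
Since $Y^+\subset Q_\tau$, we have $\iota_+^!Rj_*\bQ=0$, and so $e_-^!\iota_-^*Rj_*\bQ=0$. Hence the natural map
\begin{equation}\label{eq:br}
e_-^!\iota_-^*\cK\longrightarrow e_-^!\bQ\cong Rr_{-!}\bQ
\end{equation}
is an isomorphism. By (b) and $U$-equivariance, its source is $\cK|_Z[-2\dim U]$. By (c), $\cK|_Z$ lies in degrees $\geq2c(\tau)$. Now \eqref{eq:loc} gives (1).

For (2), the map $\iota_-^*\cK\to\bQ_{Y^-}$ factors through the local cohomology complex of $Y^-$ along $U\cdot Z$. The cone of the resulting map is $U$-equivariant and supported on $U\cdot Z$. By \eqref{eq:br} it is killed by $e_-^!$. So all its costalks vanish, and it is zero. By contraction and \eqref{eq:loc}, the restriction
$$H^*_G(Q,Q\setminus Q_\tau)\longrightarrow H^*_{P^-}(Y^-,Y^-\setminus Q_\tau)=H^*_{G_0}(Z,\cK|_Z)$$
is an isomorphism. We have $H^*_{P^-}(Y^-)=H^*(\fZ)$ and $[(Y^-\setminus Q_\tau)/P^-]=\fE$. Comparing the long exact sequences of the two pairs of spaces gives (2).
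\end{proof}

\subsection{Moduli of $\delta$-stable pairs}
Tensoring with $\cO_S(H)$ preserves semistability, and changes $\Phi$ by an automorphism of its source. \emph{So we assume $\chi\geq3$ for the rest of this section}, and put $d=\chi+g-1$.

Let $\fP(\delta)$ be the stack of $\delta$-semistable pairs with $W=\bC$ and support in $B$. Let $\fP(0)$ be the stack of all such pairs with $F$ semistable. Scaling $s$ to zero gives $H^*(\fP(0))=H^*(\fM_B^{ss})$. The stack $\fP(\delta)$ changes only at finitely many rational walls. For $\delta\gg0$ it parametrizes the pairs with zero-dimensional cokernel, so it equals $\cC^{[d]}_B$ by \cite[Proposition B.8]{PT10}; see \cite[\S4.1]{SZ25}. Call an open substack of $\fM_B$ \emph{large} if it contains the sheaves underlying all the $\fP(\delta)$, $\delta\geq0$. These sheaves form a bounded family.

\begin{pro}\label{pro:psi}
Suppose that the curves in $B$ are $1$-connected. There is a linear map $\Psi:H^{\leq2}(\cC_B^{[d]})\to H^{\leq2}(\fM_B^{ss})$, compatible with products, such that:
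\begin{enumerate}
\item $\Psi(\alpha|_{\cC_B^{[d]}})=\alpha|_{\fM_B^{ss}}$ for every class $\alpha$ of degree $\leq2$ on a large open substack;
\item $\Psi$ is bijective in degree $0$;
\item if the curves in $B$ are $2$-connected, $\Psi$ is bijective in all degrees $\leq2$.
\end{enumerate}
\end{pro}
\begin{proof}
Let $w$ be $0$ or a wall, and let $\delta>0$ be close to $w$. Then $\fP(w)$ is the union of $\fP(\delta)$ and the $\delta$-unstable strata all of whose factors have $w$-slope $(\chi+w)/(\beta\cdot H)$. For $w=0$ the factor $(\bC,0,0)$ is also allowed. Two factors with $\epsilon_i=0$ would have equal $\delta$-slopes, so these types have length two.

If $\delta>w$, then $\epsilon_1=1$ and $\chi_2>0$. So $c(\tau)=\beta_1\cdot\beta_2+\chi_2\geq2$; when $\beta_1=0$ this holds because $\chi_2=\chi$. If $\delta<w$, then $c(\tau)=\beta_1\cdot\beta_2$, with both classes nonzero. Now apply Proposition \ref{pro:key}(1) to one stratum at a time in
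$$H^{\leq2}(\fP(w+\varepsilon))\longleftarrow H^{\leq2}(\fP(w))\longrightarrow H^{\leq2}(\fP(w-\varepsilon)),$$
where the right arrow is omitted for $w=0$. The left arrow is bijective. The right arrow is bijective in degree $0$, and in degrees $\leq2$ in the $2$-connected case. Composing over all $w$ defines $\Psi$. Property (1) holds because all these maps are restrictions.
\end{proof}

By (2) and twisting, the semistable sheaves with a given $1$-connected support and any given Euler characteristic form a nonempty connected stack. Likewise $\fM_B^{ss}$ is connected if $B$ is.

\begin{lem}\label{lem:taut}
Assume {\rm(I)} or {\rm(II)}. Then $\Phi:H^{\rm ev}(S)\oplus\Lambda^2H^1(S)\to H^2(\cC^{[d]})$ is an isomorphism.
\end{lem}
\begin{proof}
Let $\mathcal Z$ be the universal subscheme. The sheaf $\cF=\mathcal Hom_\cC(I_{\mathcal Z},\cO_\cC)$ is an extension of $\mathcal Ext^2(\cO_{\mathcal Z},\cO(-\cC))$, computed on $\cC^{[d]}\times S$, by $\cO_\cC$. Hence
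$$\ch(\cF)=1-e^{-\xi-\beta}+e^{-\xi-\beta}\ch(\cO_{\mathcal Z})^\vee.$$
For $a\in H^*(S)$ put $a^{(d)}=\sum_i\mathrm{pr}_i^*a\in H^*(S^{(d)})$. For $u\in H^1(S)$ and $\gamma\in H^2(S)$ we find
\begin{equation}\label{eq:taut}
\begin{gathered}
\lambda([\mathrm{pt}])=\xi,\qquad\lambda(\gamma)=\gamma^{(d)}-(\gamma\cdot\beta)\xi,\qquad\nu(u)=u^{(d)},\\
\lambda(1)\in-\zeta+\bQ\xi+H^2(S)^{(d)}.
\end{gathered}
\end{equation}
Now apply Theorem \ref{thm:hilb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H2} under {\rm(I)}]
Combine Lemma \ref{lem:taut} with Proposition \ref{pro:psi}.
\end{proof}

\subsection{Strata of virtual codimension one}
We now assume that (II) holds and (I) fails. By Lemma \ref{lem:half}, $\beta^2=4$. An example is $\beta=-2K_S$ on a del Pezzo surface of degree one. In this subsection we stratify $\fM$, so $W=0$. An unstable type has
$$c(\tau)=\tfrac12\sum_i\beta_i\cdot(\beta-\beta_i)\geq l/2.$$
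So $c(\tau)\geq2$ unless $\tau=((\beta/2,\chi_1),(\beta/2,\chi_2))$ with $\chi_1>\chi_2$. We call these types \emph{special}, and we call a member $2A\in|\beta|$ a \emph{double curve}.

We first note that the validity of Theorem \ref{thm:H2} does not depend on $H$. Along a segment between two polarizations, semistability changes only at finitely many rational points $H'$. For $H$ near $H'$, the $H'$-semistable locus is a union of $H$-strata whose factors have equal $H'$-slopes. No such type is special, so Proposition \ref{pro:key}(1) applies. Replacing $H$ by $H+n\beta$ with $n\gg0$, we may thus assume
\begin{equation}\label{eq:H}
2\chi\,(D\cdot H)<\beta\cdot H\quad\text{for every contracted curve }D.
\end{equation}

For a special type and $(F_1,F_2)\in\fZ$, Riemann--Roch and Serre duality give
$$\dim\Ext^1(F_1,F_2)=1+\dim\Hom(F_2,F_1\otimes K_S).$$
Let $\fJ\subset\fZ$ be the closed locus where the last space is nonzero.

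\begin{lem}\label{lem:jump}
The locus $\fJ$ lies over the double curves. Over each double curve, the fibers of $\fJ$ and of $\fZ$ are nonempty and connected.
\end{lem}
\begin{proof}
Distinct halves have no common component, which gives the first assertion. It also shows that over $2A$ both $F_i$ have support $A$. As $A$ is $1$-connected, the fiber of $\fZ$ is nonempty and connected.

The $F_i$ are torsion-free of rank one on the reduced curve $A$. Every such sheaf is a limit of line bundles. Indeed, it is a twist of the ideal of a point of some $A^{[n]}$. All components of $A^{[n]}$ have dimension at least $n$, since it is the zero locus of a section of a rank $n$ bundle on $S^{[n]}$. By Brian\c con's theorem, the subschemes meeting the singular locus form a set of smaller dimension.

If $F_2$ is a line bundle, then $\chi(F_2^{-1}\otimes F_1\otimes K_S)=\chi_1-\chi_2+p_a(A)-2$. When this number is positive, semicontinuity shows that $\fJ$ contains the whole fiber of $\fZ$.

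Otherwise $p_a(A)=1$, $\chi_1=\chi_2+1$ and $\chi(F_1\otimes K_S)=\chi_2$. We claim that $F_2$ and $F_1\otimes K_S$ are stable. This is clear if $A$ is integral. If not, Lemma \ref{lem:half}(2) gives $A=A_0+D$ with $D$ a smooth rational $(-2)$-curve. By \eqref{eq:H} we have $0<\chi_i(D\cdot H)/(A\cdot H)<1$. So for a sheaf with support $A$ and Euler characteristic $\chi_1$ or $\chi_2$, both stability and semistability amount to the following: its maximal subsheaf on $D$ has Euler characteristic $\leq0$, and its maximal pure quotient on $D$ has Euler characteristic $\geq1$. Since $K_S\cdot D=0$, the claim follows. Thus the fiber of $\fJ$ is the locus $F_2\cong F_1\otimes K_S$, which is nonempty and connected.
\end{proof}

Let $\fU'\subset\fU$ be as in Proposition \ref{pro:key}, over any $B$, with $\tau$ special. For $\alpha\in H^2(\fU')$, let $w_\alpha:\fJ\to\bQ$ be the degree of $\alpha$ on a line in the projective space of non-split extensions.

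\begin{lem}\label{lem:one}
The restriction $H^i(\fU)\to H^i(\fU')$ is bijective for $i\leq1$, and $w_\alpha$ is locally constant. Moreover:
\begin{enumerate}
\item $\alpha$ extends to $\fU$ if $w_\alpha$ is the restriction of a locally constant function on $\fZ$;
\item a class $\alpha\in H^2(\fU)$ is determined by its restriction to $\fU'$ and its weights along $F_2$ at the points $F_1\oplus F_2$. These weights are locally constant on $\fZ$ and equal $w_\alpha$ on $\fJ$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Gm\subset G_0$ be the group of scalars on $V_2$, and put $\overline\fZ=[Z/(G_0/\Gm)]$. The map $Y^-\to Z$ is a linear scheme with fibers $\Hom(K_1,F_2)$. The group $U=\Hom(V_1,V_2)$ acts on these by translation, with quotient $\Ext^1(F_1,F_2)$. Thus $\fE\to\overline\fZ$ is proper, and its fibers are the projective spaces of extensions.

The class $\eta=c_1(V_2)/\dim V_2$ has weight one along $F_2$ and is the hyperplane class on these fibers. Hence $H^{\leq1}(\fZ)=H^{\leq1}(\overline\fZ)$ and $H^2(\fZ)=H^2(\overline\fZ)\oplus H^0(\fZ)\eta$, where the coefficient of $\eta$ is the weight. By Lemma \ref{lem:leray}, $H^{\leq1}(\fZ)=H^{\leq1}(\fE)$. Proposition \ref{pro:key}(2) now gives the assertion for $i\leq1$, together with
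$$H^2(\fU)=H^2(\fU')\times_{H^2(\fE)}H^2(\fZ).$$
The rest follows from Lemma \ref{lem:leray} applied to $\fE\to\overline\fZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H2} in the remaining case]
Choose a chain of open substacks $\fM^{ss}=\fU_0\subset\dots\subset\fU_n=\fU$, with $\fU$ large, such that each step adds one stratum with maximal polygon. A non-special step does not change $H^{\leq2}$.

\emph{Injectivity.} Suppose that $\Phi(v,\omega)$ vanishes on $\fM^{ss}$. Let $r\in H^0(S)$ and $\gamma\in H^2(S)$ be the components of $v$ in these degrees. Take a smooth $C\in|\beta|$, and pull back to $\Pic^d(C)$ using a Poincar\'e bundle normalized at a point of $C$. We obtain $-r\theta+\omega|_C=0$ in $\Lambda^2H^1(C)$, where $\theta$ is the theta class. As $\theta$ has rank $2g$ and $\omega|_C$ has rank at most $2q<2g$, we get $r=0$.

Then $\gamma\cdot\beta=\wt\Phi(v,\omega)=0$. So $\langle v,F_2\rangle=\gamma\cdot\beta/2=0$ for every special type. By Lemma \ref{lem:one}(2), $\Phi(v,\omega)$ vanishes on $\fU$, hence on $\cC^{[d]}$. Lemma \ref{lem:taut} gives $(v,\omega)=0$.

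\emph{Surjectivity.} A class on $\fU$ is tautological on $\cC^{[d]}$ by Lemma \ref{lem:taut}, and hence on $\fM^{ss}$ by Proposition \ref{pro:psi}(1). So it suffices to extend each $\alpha\in H^2(\fU_{i-1})$ across a special step. By Lemma \ref{lem:jump}, $w_\alpha$ takes a single value $w_\alpha(A)$ over each double curve $2A$. By Lemma \ref{lem:one}(1), it is enough to prove $w_\alpha(A)=w_\alpha(A')$ for any two double curves.

The map $\fZ\to|\beta|$ is closed, since it factors through a projective good quotient. If $A\sim A'$, the part of $\fJ$ over $\{2A'':A''\in|A|\}$ is therefore connected, and we are done.

Suppose $A\not\sim A'$. Then $A$ and $A'$ meet transversally at a single point $x$. Let $\Pi$ be the pencil spanned by $2A$ and $2A'$. Its other members have a node at $x$, and we claim that they are $2$-connected. On the blow-up of $x$, the pencil defines a morphism to $\bP^1$ that has degree two on the exceptional line. If another member were a sum of two halves, both would meet $A$, necessarily at $x$. The corresponding fiber would be disconnected. The Stein factorization would then map the exceptional line isomorphically onto its base, and would have the strict transforms of $A$ and $A'$ as fibers. This gives $A\sim A'$, so the claim holds.

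By Lemmas \ref{lem:jump} and \ref{lem:one}, every step of the chain is now bijective on $H^{\leq2}$ over $B=\Pi$. The same is true over $B=\{2A\}$ and $B=\{2A'\}$. So we may regard $\alpha$ as a class on $\fU_\Pi$.

For every $C\in\Pi$ the set $C\setminus x$ is connected. Hence the punctual lines at $x$ in $\cC^{[d]}_\Pi$ form a connected family. Adding a multiple of $\lambda(1)$ to $\alpha$ changes $w_\alpha$ by a constant. So by \eqref{eq:taut} we may assume that $\alpha$ has degree zero on all these lines. Proposition \ref{pro:hc}, for $B=\{2A\}$, then shows that $\alpha|_{(2A)^{[d]}}$ lies in
$$H^2(A^{(d)})=H^2(A)\oplus\Lambda^2H^1(A).$$
The components of $A$ are numerically independent, so $H^2(S)\to H^2(A)$ is onto. Hence for some $\gamma\in H^2(S)$, the class $\alpha-\lambda(\gamma)$ is a sum of products of degree one classes on $(2A)^{[d]}$. Applying $\Psi$, the same is true on $\fM^{ss}_{\{2A\}}$, and therefore on $\fU_{\{2A\}}$. Such products have all weights zero. Thus
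$$w_\alpha(A)=\gamma\cdot A=\tfrac12\,\gamma\cdot\beta=\tfrac12\wt(\alpha).$$
The same holds for $A'$. Since $\fM^{ss}_\Pi$ is connected, $\wt(\alpha)$ is constant, and the proof is complete.
\end{proof}

\section{Computation of Picard numbers}\label{sec:pic}

Let $N(S)=\ch(K^0(S))\otimes\bQ\subset H^{\rm ev}(S)$, a space of dimension $\rho(S)+2$. Let $N_{\beta,\chi}$ be the subspace of classes $v$ such that $\langle v,F'\rangle=0$ for every stable summand $F'$ of every sheaf in $M_{\beta,\chi}$.

\begin{thm}\label{thm:num}
If $\beta$ satisfies {\rm(I)} or {\rm(II)}, then $\Phi$ induces an isomorphism
$$N_{\beta,\chi}\oplus\Num_\bQ(\Alb S)\cong\Num_\bQ(M_{\beta,\chi}).$$
In particular, \eqref{eq:main} holds.
\end{thm}
\begin{proof}
Write $M=M_{\beta,\chi}$. A numerically trivial line bundle on a projective scheme has an algebraically trivial power \cite[Theorem 6.3]{Kle05}. So $c_1$ defines a map $\Num_\bQ(M)\to H^2(\fM^{ss})$. By Langton's theorem \cite[Theorem 2.B.1]{HL10}, every integral curve in $M$ is dominated by a smooth projective curve mapping to $\fM^{ss}$. Hence this map is injective. We determine its image.

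With Tate twists on $H^0(S)$ and $H^4(S)$, the map $\Phi$ is a morphism of mixed Hodge structures. By Theorem \ref{thm:H2} it is an isomorphism. So the class of a line bundle on $M$ is $\Phi(v,\omega)$ for Hodge classes $v$ and $\omega\in\Lambda^2H^1(S)=H^2(\Alb S)$. The Lefschetz $(1,1)$-theorem gives $v\in N(S)$ and $\omega\in\Num_\bQ(\Alb S)$. A class pulled back from $M$ has all weights zero, so $v\in N_{\beta,\chi}$ by \eqref{eq:wt}.

Conversely, let $\mathfrak a\in K^0(S)$ with $\ch\mathfrak a\in N_{\beta,\chi}$. The automorphism group $\prod\mathrm{GL}(m_i)$ of a polystable sheaf $\bigoplus F_i^{\oplus m_i}$ acts on the fiber of $\det p_!(\cF\otimes\mathfrak a)$ by $\prod\det^{\langle\ch\mathfrak a,F_i\rangle}=1$. So this line bundle descends to $M$ by Kempf's lemma \cite[Theorem 4.2.15]{HL10}.

Next, let $\mathcal P$ be a normalized Poincar\'e bundle on $S\times\Pic^0(S)$. The line bundle $\det p_!(\cF\otimes\mathcal P)$ on $\fM^{ss}\times\Pic^0(S)$ defines a morphism to the Picard scheme of $\Pic^0(S)$. It factors through the connected scheme $M$, and after translation gives $a:M\to\Alb S$. The K\"unneth component in $H^1\otimes H^1$ of the first Chern class of this line bundle is $p_*(\ch_2(\cF)c_1(\mathcal P))$. Hence $a^*=\pm\nu$ on $H^1(\Alb S)=H^1(S)$, and $\Phi(0,\omega)=a^*\omega$. So all classes in $\Num_\bQ(\Alb S)$ occur as well.

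Finally, all stable summands $F'$ have the same slope, so $\ch(F')$ is a linear function of $c_1(F')$. The pairing on $N(S)$ is nondegenerate, so $N_{\beta,\chi}$ has codimension $\kappa$.
\end{proof}

\section{Exceptional linear systems and further questions}\label{sec:ex}

\begin{pro}\label{pro:scroll}
Let $\beta$ be ample and base-point-free. Then $g\leq q$ if and only if $(S,\beta)$ is one of the exceptional cases of Corollary \ref{cor:main}(2). In these cases $\rho(M_{\beta,\chi})=1+\rho(\Alb S)$.
\end{pro}
\begin{proof}
The classification is classical, and we recall the argument. The exceptional cases have $g=q$. Conversely, Kodaira vanishing gives $h^0(K_S+\beta)=h^0(K_S)+g-q$. Since $h^0(\beta)\geq2$, the inequality $g\leq q$ forces $h^0(K_S+\beta)=0$. On a surface, a nef adjoint of an ample divisor has a section \cite[Theorem 3.1]{Kaw00}. So $K_S+\beta$ is not nef, and the cone theorem gives the list. For lines and conics, $M_{\beta,\chi}\cong|\beta|$ by \cite{LP93}.

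Let $\pi:S\to\Gamma$ be a $\bP^1$-bundle whose fibers $f$ satisfy $\beta\cdot f=1$. Put $\mu=\chi/(\beta\cdot H)$ and $k=\lfloor\mu\,(f\cdot H)\rfloor$. Let $F$ be stable of slope $\mu$ with $c_1(F)\cdot f=1$. For $j=k,k+1$ and every fiber $f$, stability and Serre duality show that $R\Hom(\cO_f(j),F)$ is one-dimensional and lies in degree one. So $R\pi_*F(-j\beta)$ is a line bundle for both values of $j$. The relative Beilinson resolution then gives
$$F\cong F_{C,L}:=\cO_C(k\beta)\otimes\pi^*L,$$
where $C$ is the support of $F$ and $L=R\pi_*F(-k\beta)$.

The only other possible stable summands of a sheaf in $M_{\beta,\chi}$ are the sheaves $\cO_f(k-1)$. The sheaf $F_{C+f,L}$ is an extension of $F_{C,L}$ by $\cO_f(k-1)$. So every point of $M_{\beta,\chi}$ is represented by some $F_{C,L}$ with $C\in|\beta|$, where $e=\deg L$ is determined by $\chi$.

Thus the support and $\det R\pi_*F(-k\beta)$ define an injective morphism $M_{\beta,\chi}\to|\beta|\times\Pic^e(\Gamma)$. Its image is closed and contains all $(C,L)$ with $C$ smooth, so it is bijective. By Zariski's main theorem it is an isomorphism on $(M_{\beta,\chi})_{\rm red}$. The formula follows.
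\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) follows from Lemma \ref{lem:P} and Theorem \ref{thm:num}. For (2), an ample base-point-free $\beta$ with $g>q$ satisfies (II), and Proposition \ref{pro:scroll} covers the rest.
\end{proof}

\begin{exmp}\label{ex:sharp}
Take $\chi=1$. In each of the following cases just one requirement of {\rm(I)} fails, and so does \eqref{eq:main}.
\begin{enumerate}
\item For lines in $\bP^2$ we have $p_a(\beta)=0$, and $M_{\beta,1}=\bP^2$.
\item For the fiber class of an elliptic K3 surface with integral fibers we have $\dim|\beta|=1$, and $M_{\beta,1}\cong S$.
\item For the $\bP^1$-bundles of Proposition \ref{pro:scroll} over a curve of positive genus, the members of $|\beta|$ are only $1$-connected.
\end{enumerate}
\end{exmp}

\begin{exmp}
Assume {\rm(I)} or {\rm(II)}, and let $\chi=0$. Every integral curve supports a stable sheaf of slope zero. So $\kappa$ is the dimension of the span of all components of members of $|\beta|$. For sufficiently positive $\beta$ this gives $\rho(M_{\beta,0})=2+\rho(\Alb S)$, whatever $\rho(S)$ is. In particular, \eqref{eq:SZ} can fail without coprimality.
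\end{exmp}

Some restriction on contracted curves is also needed in Theorem \ref{thm:H2}. Let $E$ be a contracted $(-1)$-curve such that $t=\chi(E\cdot H)/(\beta\cdot H)$ is not an integer. By semistability, Serre duality and Riemann--Roch, $R\Hom(\cO_E(\lfloor t\rfloor),F)=0$ for all $F\in\fM^{ss}$. So $\Phi$ is not injective. We do not know whether surjectivity survives.

\begin{question}\label{q:open}
Is $\Phi$ surjective for every base-point-free $\beta$ with $\beta^2>0$?
\end{question}

\end{document}
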